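\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{theorem}{Theorem}

\title{Symmetrically Constrained Compositions,\\ Column by Column}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Beck, Gessel, Lee, and Savage found the generating function of the compositions
$\la$ that satisfy $\sum_{i=1}^n a_i\la_{\sigma(i)}\ge 0$ for every
$\sigma\in S_n$. We give a short, self-contained proof of their formula, for
$\sum a_i=1$ and in its general version. When the diagram of $\la$ is read by
columns, the $n!$ constraints become a lower bound on the number of full
columns, and only geometric series remain to be summed.
\end{abstract}

\section{Introduction}

\subsection{Constrained Compositions}

This note concerns the symmetrically constrained compositions of Beck, Gessel,
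Lee, and Savage \cite{BGLS}, which grew out of work of Andrews, Paule, and
Riese \cite{APR}. The basic example is a triple $(\la_1,\la_2,\la_3)$ of
nonnegative integers obeying the three triangle inequalities. Draw the triple
as three rows of cells, and write $-1$ in the cells of a longest row and $1$
in the others. For $(3,4,2)$ the picture, with its column sums, is
\[
\begin{array}{rrrr}
 1& 1& 1&  \\
-1&-1&-1&-1\\
 1& 1&  &  \\ \hline
 1& 1& 0&-1
\end{array}
\]
A column with three, two, or one cells has sum $1$, $0$, or $-1$. So a triple
is a triangle exactly when it has at least as many columns with three cells as
columns with one cell. We show that the same observation solves the general
problem.

We know two earlier proofs of the main theorem. The one in \cite{BGLS} divides
the solutions into $n!$ classes, describes each class by a matrix inequality,
inverts the matrix, and appeals to a lemma from lattice-point enumeration
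(compare \cite{CSW}). The general version requires, in addition, a tiling of a
cone by parallelepipeds and an analysis of the points on its facets. Beck,
Bliem, Braun, and Savage \cite{BBBS} extend the method to finite reflection
groups and recover the case $\sum a_i=1$ by inverting the same matrix.

Our aims are (1) to prove the main theorem without matrices, cones, or any
quoted result; (2) to obtain two product formulas of \cite{APR} without
identities for permutation statistics; and (3) to prove the general version by
adding only rounding and division with remainder.

The individual devices are classical. Like both earlier proofs, we sort the
parts and settle ties by descents, following MacMahon \cite{MacMahon} and
Stanley \cite{Stanley}. Both also use the rearrangement inequality
\cite[Chapter X]{HLP}, or its analogue for reflection groups, to discard all
constraints but one. Summing by columns is a form of the familiar proof of that
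inequality by partial summation. The saving here is that this sum delivers the
surviving constraint already solved for the smallest part, so that no linear
system is left. Corteel and Savage \cite[Sections 2 and 3]{CS} treat explicit
lower bounds on parts by slack variables, and rational coefficients by ceilings
and remainders; we use these devices in the same way.

\subsection{The Enumeration Problem}

Fix integers $a_1\le a_2\le\dots\le a_n$, with partial sums
\[
s_j=a_1+\dots+a_j .
\]
Call $\la\in\Z_{\ge0}^n$ a \emph{solution} if
\[
a_1\la_{\sigma(1)}+\dots+a_n\la_{\sigma(n)}\ge0
\qquad\text{for all }\sigma\in S_n .
\]
We seek the formal power series $F(z)=\sum_\la z^\la$, summed over all
solutions, where $z^\la=z_1^{\la_1}\cdots z_n^{\la_n}$. Its specialization at
$z_1=\dots=z_n=q$ is written $F(q)$. Throughout, $Z=z_1z_2\cdots z_n$.

Section 2 treats $s_n=1$, and Section 3 the general version. First we set up
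the diagrams.

\subsection{Diagrams and Descents}

The \emph{diagram} of any $\la\in\Z_{\ge0}^n$ has $\la_i$ left-justified cells
in row $i$. For $1\le j\le n$, let $c_j$ be the number of columns with exactly
$j$ cells. A column with $n$ cells is \emph{full}.

List the rows as $\pi(1),\dots,\pi(n)$ from longest to shortest, taking rows of
equal length in increasing order of index. A column with $j$ cells occupies
rows $\pi(1),\dots,\pi(j)$, so
\begin{equation}\label{rows}
\la_{\pi(i)}=c_i+\dots+c_n ,
\qquad
z^\la=\prod_{j=1}^n\bigl(z_{\pi(1)}\cdots z_{\pi(j)}\bigr)^{c_j}.
\end{equation}
Rows $\pi(j)$ and $\pi(j+1)$ have equal length exactly when $c_j=0$. In terms
of the \emph{descent set} $D_\pi=\{\,j<n:\pi(j)>\pi(j+1)\,\}$, the rule for
ties therefore says precisely that
\begin{equation}\label{ties}
c_j\ge1\qquad\text{for all }j\in D_\pi .
\end{equation}
Hence \eqref{rows} is a bijection between all $\la\in\Z_{\ge0}^n$ and the pairs
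$(\pi,c)\in S_n\times\Z_{\ge0}^n$ satisfying \eqref{ties}. Note that
\eqref{ties} does not involve $c_n$.

\section{The Case $\sum a_i=1$}

\subsection{The Main Theorem}

\begin{theorem}[{\cite[Theorem 1]{BGLS}}]\label{main}
Let $a_1\le\dots\le a_n$ be integers with sum $1$. For $\pi\in S_n$ and
$1\le j<n$, put $x_{\pi,j}=z_{\pi(1)}\cdots z_{\pi(j)}\,Z^{-s_j}$. Then
\[
F(z)=\frac1{1-Z}\sum_{\pi\in S_n}
\frac{\prod_{j\in D_\pi}x_{\pi,j}}{\prod_{j=1}^{n-1}(1-x_{\pi,j})}\,,
\]
and consequently
\[
F(q)=\frac{\sum_{\pi\in S_n}\prod_{j\in D_\pi}q^{\,j-ns_j}}
{(1-q^n)\prod_{j=1}^{n-1}(1-q^{\,j-ns_j})}\,.
\]
\end{theorem}

\noindent
In \cite{BGLS} the monomial $x_{\pi,j}$ is written
$\prod_i z_{\pi(i)}^{b_{i,j}}$, with $b_{i,j}=1-s_j$ for $i\le j$ and
$b_{i,j}=-s_j$ for $i>j$, and $Z$ corresponds to $b_{i,n}=1$.

\begin{proof}
Let $\la\in\Z_{\ge0}^n$ correspond to $(\pi,c)$. Given $\sigma\in S_n$, write
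$a_i$ in every cell of row $\sigma(i)$, so that the entries add up to
$\sum_i a_i\la_{\sigma(i)}$. A column with $j$ cells holds $j$ terms of the list
$a_1\le\dots\le a_n$, so its sum is at least $s_j$. For $\sigma=\pi$, equality
holds in every column. The least of the $n!$ totals is thus $\sum_j s_jc_j$,
and $\la$ is a solution if and only if
\begin{equation}\label{bound}
s_nc_n\ \ge\ -\sum_{j<n}s_jc_j .
\end{equation}

Now use $s_n=1$. The mean of the $j$ smallest $a_i$ is at most the overall
mean, so for $j<n$ we have $s_j\le j/n<1$, that is, $s_j\le0$. The right side of
\eqref{bound} is therefore a nonnegative integer. So we obtain each solution
once by choosing $\pi$ and $c_1,\dots,c_{n-1}\ge0$ subject to \eqref{ties}, and
putting $c_n=t-\sum_{j<n}s_jc_j$ with $t\in\Z_{\ge0}$. By \eqref{rows},
\[
z^\la=Z^t\prod_{j<n}x_{\pi,j}^{\,c_j}.
\]
Summing over $t\ge0$, over $c_j\ge1$ for $j\in D_\pi$, and over $c_j\ge0$ for
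the other $j<n$ gives the term of $F(z)$ indexed by $\pi$. Setting every $z_i=q$
gives $F(q)$.
\end{proof}

\subsection{Applications}

The proof says that a solution is an arbitrary diagram $\mu$ with no full
column, to which we add $-s_j$ full columns for each column with $j$ cells, and
then any number of further full columns. In symbols,
\begin{equation}\label{unsorted}
F(z)=\frac1{1-Z}\sum_{\min\mu=0}z^\mu Z^{-\sum_{j<n}s_jc_j(\mu)} .
\end{equation}
This form involves no permutations. Two formulas of \cite{APR}, which are
derived in \cite{BGLS} from the distributions of descents and the major index,
follow from it and the identity
\begin{equation}\label{minzero}
\sum_{\min\mu=0}y^\mu=\frac{1-y_1\cdots y_n}{(1-y_1)\cdots(1-y_n)}\,,
\end{equation}
which counts all $\mu\in\Z_{\ge0}^n$ less those with every part positive. Let
$b\ge1$ and $n\ge2$ be integers.

\medskip\noindent
{\bf Example 1.}
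For $a=(-b,\dots,-b,\,nb-b+1)$ we have $-s_j=bj$ for $j<n$, so each cell of
$\mu$ calls for $b$ full columns. Taking $y_i=z_iZ^b$ in \eqref{minzero} gives
\[
F(z)=\frac{1-Z^{nb+1}}{(1-Z)\prod_{i=1}^n(1-z_iZ^b)}\,.
\]

\medskip\noindent
{\bf Example 2.}
For $a=(1+b-nb,\,b,\dots,b)$ we have $-s_j=(n-j)b-1$. A column of $\mu$
occupying the set of rows $I$ then contributes the factor
$\prod_{i\notin I}(Z^b/z_i)$ to \eqref{unsorted}. Row $i$ is missed by
$\nu_i=\max\mu-\mu_i$ columns, and $\mu\mapsto\nu$ is an involution on the
vectors with minimum $0$. Taking $y_i=Z^b/z_i$ in \eqref{minzero} gives
\[
F(z)=\frac{1-Z^{nb-1}}{(1-Z)\prod_{i=1}^n(1-Z^b/z_i)}\,.
\]
For triangles, $n=3$ and $b=1$, so $F(q)=(1+q^3)/(1-q^2)^3$.

\section{The General Case}

\subsection{The General Form of the Main Theorem}

When $s_n>1$, the lower bound on $c_n$ has to be rounded up. For $v\in\Z^n$,
write $z_\pi^v=z_{\pi(1)}^{v_1}\cdots z_{\pi(n)}^{v_n}$.

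\begin{theorem}[{\cite[Theorem 2]{BGLS}}]\label{general}
Let $a_1\le\dots\le a_n$ be integers with $s_j\le0$ for $1\le j<n$ and
$s:=s_n\ge1$. Put $A_n=(1,\dots,1)$ and
\[
A_j=(\underbrace{s-s_j,\dots,s-s_j}_{j},\,
\underbrace{-s_j,\dots,-s_j}_{n-j})\qquad(1\le j<n),
\]
and let $\cP=\sum_{j=1}^n[0,1)A_j$. Then
\[
F(z)=\sum_{p\in\cP\cap\Z^n}\ \sum_{\pi\in S_n}
\frac{z_\pi^{p}\prod_{j\in D_\pi,\ p_j=p_{j+1}}z_\pi^{A_j}}
{\prod_{j=1}^n\bigl(1-z_\pi^{A_j}\bigr)}\,.
\]
\end{theorem}

\begin{proof}
The derivation of \eqref{bound} did not use $s=1$. So the solutions are obtained
as before, except that now
\[
c_n=t+\Bigl\lceil-\frac1s\sum_{j<n}s_jc_j\Bigr\rceil,\qquad t\in\Z_{\ge0};
\]
the ceiling is nonnegative by hypothesis. With ceilings of vectors taken
coordinatewise, \eqref{rows} becomes
\[
(\la_{\pi(1)},\dots,\la_{\pi(n)})
=\Bigl\lceil\frac1s\sum_{j<n}c_jA_j\Bigr\rceil+tA_n .
\]
For $j<n$, divide with remainder: $c_j=sk_j+r_j$, where $0\le r_j<s$. Since the
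$A_j$ are integer vectors, the right side equals
\begin{equation}\label{points}
p(r)+\sum_{j<n}k_jA_j+tA_n,
\qquad\text{where}\quad
p(r)=\Bigl\lceil\frac1s\sum_{j<n}r_jA_j\Bigr\rceil .
\end{equation}
The vector $p=p(r)$ has $p_j-p_{j+1}=r_j$, so \eqref{ties} says that $k_j\ge1$
whenever $j\in D_\pi$ and $p_j=p_{j+1}$. Summing over $t$ and the $k_j$ gives
the term indexed by $p$ and $\pi$.

It remains to see that the vectors $p(r)$, $r\in\{0,\dots,s-1\}^{n-1}$, list
$\cP\cap\Z^n$ without repetition. The points of $\cP$ are the vectors
$\frac1s\sum_{j<n}r_jA_j+\theta A_n$ with real $0\le r_j<s$ and $0\le\theta<1$.
Consecutive coordinates of such a point differ by $r_1,\dots,r_{n-1}$. So the
point determines $r$, and it is integral exactly when the $r_j$ are integers and
adding $\theta$ rounds one coordinate, and hence every coordinate, up to an
integer. In that case the point is $p(r)$.
\end{proof}

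\subsection{Computation in the General Case}

The algorithm of \cite[Section 3.2]{BGLS} starts from the lattice points of
$\cP$. Formula \eqref{points} lists all $s^{n-1}$ of them. It is also noted in
\cite{BGLS} that $A_j$ may be replaced by $A_j/d$ when a positive integer $d$
divides all its coordinates. For $j<n$ such a $d$ divides $s$, and the proof
above covers this variant if we divide $c_j$ by $s/d$ in place of $s$, so that
$0\le r_j<s/d$.

\medskip\noindent
{\bf Example 3.}
The constraints $3\la_1\ge\la_2$ and $3\la_2\ge\la_1$ correspond to $a=(-1,3)$.
Here $s=2$, $A_1=(3,1)$, $p(0)=(0,0)$, and $p(1)=(2,1)$, so
\[
F(z)=\frac1{1-z_1z_2}\left(\frac{1+z_1^2z_2}{1-z_1^3z_2}
+\frac{z_1z_2^3+z_1z_2^2}{1-z_1z_2^3}\right),
\qquad
F(q)=\frac{1+2q^3+q^4}{(1-q^2)(1-q^4)}\,.
\]

\end{document}
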